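# A Gram determinant proof of the instability criterion for closed semi-Riemannian geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Portaluri and Yang proved that a closed non-lightlike geodesic is linearly unstable if its spectral index satisfies a parity condition. We give a short proof of the full theorem, for every signature, both orientation types, and degenerate geodesics. Starting from the definition of spectral flow, the proof uses only Green's identity, Gronwall's inequality and linear algebra. It also gives an exact formula for the parity of the spectral index in terms of the Poincaré map.

## 1. The theorem

Let $\gamma:[0,T]\to M$ be a closed spacelike or timelike geodesic in a semi-Riemannian manifold $(M,g)$ of dimension $n+1$. Write $\mathcal R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Choose a parallel orthonormal frame $e_1,\dots,e_n$ of $\dot\gamma^\perp$, and define real $n\times n$ matrices by
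$$
G_{ij}=g(e_i,e_j),\qquad R_{ij}(t)=g(\mathcal R(\dot\gamma,e_i)\dot\gamma,e_j),\qquad e_j(T)=\sum_i A_{ij}e_i(0).
$$
We use only the following properties:
$$
G=\operatorname{diag}(\pm1),\qquad R(t)\text{ is symmetric and continuous},\qquad A^{\mathsf T}GA=G .
$$
The geodesic is *oriented* if $\det A=1$ and *non-oriented* if $\det A=-1$.

Normal Jacobi fields correspond to solutions of $-Gu''+Ru=0$. The linearized Poincaré map acts on their initial data by
$$
P:(u(0),u'(0))\longmapsto(Au(T),Au'(T)).
$$
The geodesic is *linearly stable* if $P$ is diagonalizable over $\mathbb C$ and all its eigenvalues have modulus one. Otherwise it is *linearly unstable*.

For $s\ge0$, consider the operator
$$
L_s=-G\frac{d^2}{dt^2}+R+sG
$$
on $H^2$ functions satisfying $u(0)=Au(T)$ and $u'(0)=Au'(T)$. It is self-adjoint in $L^2$ with compact resolvent. Fix $S$ such that $L_s$ is invertible for all $s\ge S$. Step 3 below proves that such an $S$ exists.

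The *spectral index* $\iota$ of $\gamma$ is the spectral flow of $(L_s)_{0\le s\le S}$. We recall its definition [BLP], in the form used in [HPY]. Choose a partition $0=s_0<\dots<s_\ell=S$ and numbers $a_j>0$ such that $\pm a_j$ are not eigenvalues of $L_s$ for $s\in[s_{j-1},s_j]$. Let $N(s,a)$ count the eigenvalues of $L_s$ in $[0,a]$ with multiplicity. Then
$$
\iota=\sum_{j=1}^{\ell}\bigl(N(s_j,a_j)-N(s_{j-1},a_j)\bigr).\tag{1}
$$
For Riemannian geodesics and timelike Lorentzian geodesics, $G=I$ and $\iota$ is the Morse index.

**Theorem A** (Hu–Portaluri–Yang [HPY, Theorem 3]). *If $\gamma$ is oriented and $\iota+n$ is odd, or if $\gamma$ is non-oriented and $\iota+n$ is even, then $\gamma$ is linearly unstable.*

We prove a more precise statement. Let $\langle\cdot,\cdot\rangle$ be the Euclidean product, and give $\mathbb R^{2n}$ the symplectic form
$$
\Omega((u,p),(v,q))=\langle Gp,v\rangle-\langle Gu,q\rangle .
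$$
The determinant of an empty matrix is $1$.

**Theorem B.** *Let $W$ be any complement of $\ker(I-P)$ in $\mathbb R^{2n}$. Let $B$ be the matrix of the bilinear form $\Omega(z,(I-P)w)$ in any basis of $W$. Then $B$ is invertible and*
$$
(-1)^{\iota+n}\det A=\operatorname{sgn}\det B.\tag{2}
$$
*If $P$ has no Jordan block of size at least two at the eigenvalue $1$, then*
$$
(-1)^{\iota+n}\det A=(-1)^m,\tag{3}
$$
*where $m$ counts the eigenvalues of $P$ in $(1,\infty)$ with algebraic multiplicity.*

The hypothesis of Theorem A says that $(-1)^{\iota+n}\det A=-1$. By (3), $P$ then has a real eigenvalue greater than $1$ or a nontrivial Jordan block at $1$. So Theorem B implies Theorem A.

## 2. Previous proofs and what is new

The criterion goes back to Poincaré for minimizing geodesics on surfaces. Treschev extended it to nondegenerate Riemannian geodesics in all dimensions using Hill's infinite determinant; see Bolotin–Treschev [BT]. That method gives a real multiplier greater than $1$. Hu and Sun [HS10] removed the nondegeneracy assumption using Maslov-type index theory.

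Theorem A was proved in [HPY]. Portaluri, Wu and Yang [PWY] obtained an analogue for non-convex Lagrangian systems, again through the Maslov index. Portaluri and Wu [PW] developed another route to parity criteria for indefinite Morse–Sturm systems. They identify the spectral flow with the Brouwer degree of a complex determinant, using trace-class operator-valued one-forms.

**The contribution of this paper is a proof of Theorem A that needs no index theorem.** The earlier indefinite arguments first identify the spectral flow with another integer invariant and then reduce modulo two. We read its parity directly from the sign of a real $2n\times2n$ determinant. The replacements are as follows.

| Ingredient of the proof in [HPY] | Replacement |
|---|---|
| A perturbation lemma for degenerate stable symplectic matrices, from [HS10] | Positivity of a Gram determinant (Step 1) |
| Equality of spectral flow and Maslov index, using first-order operators, regular crossings and [HS09] | Counting sign changes in (1) (Steps 1 and 2) |
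| Long's parity lemma, based on the topology of the symplectic group | Not needed |
| Block-determinant asymptotics and spectral perturbation theory for large $s$ | One Gronwall estimate (Step 3) |

Degenerate geodesics require no separate argument. To my knowledge, formula (2), for arbitrary signature and arbitrary Jordan structure, is also new.

The individual devices are classical. Comparing the signs of a characteristic function at zero and at infinity is standard for Evans functions [PeW]. Extracting zero modes by Green's identity is familiar from Sturm–Liouville theory and functional determinants [KM]. The form $\Omega(z,(I-P)w)$ is essentially Wall's form [Wa]. Its discriminant appears in the character of the Weil representation [Th], and its restriction to $\ker(I-P)^2$ is used in [BT] to treat degeneracies caused by symmetries.

Section 3 contains the whole proof. Section 4 is a supplement that gives a short proof of the spectral flow formula of [HPY].

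## 3. Proof of Theorem B

For real $\lambda$, let $P_{s,\lambda}$ be the map $(u(0),u'(0))\mapsto(Au(T),Au'(T))$ on solutions of
$$
-Gu''+(R+sG)u=\lambda u.\tag{4}
$$
Thus $P_{0,0}=P$. Taking initial data identifies $\ker(L_s-\lambda)$ with $\ker(I-P_{s,\lambda})$. We study the continuous real function
$$
D(s,\lambda)=\det(I-P_{s,\lambda}).
$$

Let $u,v$ solve (4) with parameters $(s,\lambda),(s,\mu)$ and initial data $z,w$, respectively. The derivative of $\langle Gu',v\rangle-\langle Gu,v'\rangle$ is $(\mu-\lambda)\langle u,v\rangle$. Integrating and using $A^{\mathsf T}GA=G$ gives Green's identity:
$$
\Omega(P_{s,\lambda}z,P_{s,\mu}w)-\Omega(z,w)=(\mu-\lambda)\int_0^T\langle u,v\rangle\,dt.\tag{5}
$$
In particular, each $P_{s,\lambda}$ is symplectic. Recall also that an invertible real skew-symmetric matrix has positive determinant.

### Step 1. The zeros of $D$

Fix $s$ and $\lambda$, and put $d=\dim\ker(L_s-\lambda)$. Choose a basis $z_1,\dots,z_{2n}$ of $\mathbb R^{2n}$ whose first $d$ vectors span $\ker(I-P_{s,\lambda})$. Define
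$$
C_{ij}(\varepsilon)=\Omega\bigl(z_i,(I-P_{s,\lambda-\varepsilon})z_j\bigr).
$$
Then $\det C(\varepsilon)=\kappa\,D(s,\lambda-\varepsilon)$, where $\kappa=\det(\Omega(z_i,z_j))>0$.

Let $u_j^\varepsilon$ solve (4) with parameters $(s,\lambda-\varepsilon)$ and initial data $z_j$. For $i\le d$ we have $z_i=P_{s,\lambda}z_i$, so (5) gives
$$
C_{ij}(\varepsilon)=\varepsilon\int_0^T\langle u_i^0,u_j^\varepsilon\rangle\,dt\qquad(i\le d).
$$
Hence the first $d$ rows of $C(0)$ vanish. Its first $d$ columns vanish by the choice of basis. Since $C(0)$ has rank $2n-d$, its lower right block $B_{s,\lambda}$, of size $2n-d$, is invertible.

Divide the first $d$ rows of $C(\varepsilon)$ by $\varepsilon$ and let $\varepsilon\to0$. The limit is
$$
\begin{pmatrix}\Gamma&*\\0&B_{s,\lambda}\end{pmatrix},
\qquad \Gamma_{ij}=\int_0^T\langle u_i^0,u_j^0\rangle\,dt .
$$
The matrix $\Gamma$ is the Gram matrix of $d$ linearly independent functions, so $\det\Gamma>0$. Therefore
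$$
\lim_{\varepsilon\to0}\frac{D(s,\lambda-\varepsilon)}{\varepsilon^d}
=\frac{\det\Gamma}{\kappa}\,\det B_{s,\lambda}\ne0.\tag{6}
$$

Thus the zeros of $D(s,\cdot)$ are isolated, and $D(s,\cdot)$ changes sign exactly at the eigenvalues of $L_s$ of odd multiplicity.

Let $\sigma(s)$ be the sign of $D(s,-\varepsilon)$ for small $\varepsilon>0$. At $s=\lambda=0$, take $z_{d+1},\dots,z_{2n}$ to be the given basis of $W$. Then $B_{0,0}=B$, so $B$ is invertible, and (6) gives
$$
\sigma(0)=\operatorname{sgn}\det B.\tag{7}
$$

### Step 2. Counting sign changes

Suppose $a>0$ is not an eigenvalue of $L_s$. Following $D(s,\cdot)$ from just below $0$ up to $a$, we get from Step 1
$$
(-1)^{N(s,a)}=\sigma(s)\operatorname{sgn}D(s,a).
$$
On $[s_{j-1},s_j]$ the function $D(\cdot,a_j)$ has no zero, so its sign is constant. Hence
$$
(-1)^{N(s_j,a_j)-N(s_{j-1},a_j)}=\sigma(s_{j-1})\sigma(s_j).
$$
Multiplying over $j$ and using (1), we obtain
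$$
(-1)^\iota=\sigma(0)\sigma(S).\tag{8}
$$

### Step 3. Large $s$

Put $\lambda=0$ and $s=k^2$ with $k>0$. Equation (4) becomes $u''=k^2u+GRu$. In the coordinates $x=u+u'/k$ and $y=u-u'/k$, it reads
$$
x'=kx+\frac{GR}{2k}(x+y),\qquad y'=-ky-\frac{GR}{2k}(x+y).
$$
Write the fundamental matrix of this system as $e^{kt}Y(t)$. Then $Y(0)=I$ and
$$
Y'=\bigl(\operatorname{diag}(0,-2kI)+E(t)\bigr)Y,\qquad \|E(t)\|\le r/k,
$$
where $r=\max_t\|R(t)\|$. For $E=0$ the solution is $Y_0(t)=\operatorname{diag}(I,e^{-2kt}I)$, which has norm $1$ for $t\ge0$. Variation of constants and Gronwall's inequality give
$$
\|Y(T)-Y_0(T)\|\le e^{rT/k}-1 .
$$
The change of coordinates commutes with $\operatorname{diag}(A,A)$. So, in these coordinates,
$$
e^{-kT}P_{k^2,0}=\operatorname{diag}(A,A)\,Y(T)\longrightarrow\operatorname{diag}(A,0)\qquad(k\to\infty).
$$

Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $A$, all of which are nonzero. By continuity of eigenvalues, $P_{k^2,0}$ has $n$ eigenvalues $\rho_j=e^{kT}(\alpha_j+o(1))$, and $|\rho_j|\to\infty$. A symplectic matrix is similar to its inverse transpose, so the other $n$ eigenvalues are the $\rho_j^{-1}$. Consequently
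$$
e^{-nkT}D(k^2,0)=\prod_{j=1}^n e^{-kT}(1-\rho_j)(1-\rho_j^{-1})\longrightarrow(-1)^n\det A .
$$
In particular $L_s$ is invertible for all large $s$, so $S$ exists. Since $D(\cdot,0)$ has no zero on $[S,\infty)$,
$$
\sigma(S)=(-1)^n\det A.\tag{9}
$$

### Conclusion

Equations (7), (8) and (9) give (2).

If $P$ has no nontrivial Jordan block at $1$, we may take the $P$-invariant complement $W=\operatorname{im}(I-P)$. Then
$$
\det B=\det(\Omega|_W)\,\det\bigl((I-P)|_W\bigr)=\det(\Omega|_W)\prod_{\rho\ne1}(1-\rho),
$$
where $\rho$ runs over the eigenvalues of $P$ other than $1$, with multiplicity. The matrix of $\Omega|_W$ is skew-symmetric, and it is invertible because $B$ is. Its determinant is therefore positive. In the product, non-real conjugate pairs and real eigenvalues below $1$ give positive factors. Each eigenvalue above $1$ gives a negative factor. This proves (3), and with it Theorems B and A. $\qquad\blacksquare$

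**Example.** For a closed geodesic on a flat Riemannian two-torus, $n=1$, $G=A=1$, $R=0$ and $\iota=0$. Here $P(u,p)=(u+Tp,p)$. The complement spanned by $(0,1)$ gives $B=(-T)$, in agreement with (2). Since $m=0$, the Jordan block hypothesis in (3) cannot be omitted.

## 4. Supplement: the spectral flow formula

Green's identity and Step 3 also give a short proof of [HPY, Theorem 1]. That statement involves the Maslov index, so in this section we use the basic properties of that index.

Extend $\Omega$ sesquilinearly to $\mathbb C^{2n}$. Let $X(\tau)$, $a\le\tau\le b$, be a path of matrices preserving $\Omega$. Write $\operatorname{Mas}(X)$ for the Cappell–Lee–Miller index of its graph relative to the diagonal.

A *crossing* is a time $\tau$ with $\ker(I-X(\tau))\ne0$. For a $C^1$ path, the *crossing form* is the Hermitian form $Q_\tau(z)=\Omega(z,X'(\tau)z)$ on this kernel. The path is *regular* if all its crossing forms are nondegenerate. We use these standard facts [CLM, RS, LZ]:

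- The index is additive under concatenation and invariant under homotopies with fixed endpoints.
- Every path is homotopic with fixed endpoints to a regular path.
- For a regular path, with $n_\pm$ denoting the positive and negative indices of a form,
$$
\operatorname{Mas}(X)=n_+(Q_a)+\sum_{a<\tau<b}\bigl(n_+(Q_\tau)-n_-(Q_\tau)\bigr)-n_-(Q_b).\tag{10}
$$

Fix $\omega\in\mathbb C$ with $|\omega|=1$. Define $N^\omega$ and $\iota^\omega$ as in (1), with $\omega A$ replacing $A$ in the boundary conditions. The estimate in Step 3 is uniform over the potentials $cR$, $0\le c\le1$. We may therefore choose $S>0$ so that, for all these potentials and all $s\ge S$, the map $P_{s,0}$ has no eigenvalue of modulus one.

On solutions of (4), define
$$
\Phi_{s,\lambda}(t):(u(0),u'(0))\longmapsto\omega\,(Au(t),Au'(t)).
$$
The *geometric index* of [HPY] is $\iota^\omega_{\rm geo}=\operatorname{Mas}(\Phi_{0,0}(t);\,0\le t\le T)$.

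**Theorem C** ([HPY, Theorem 1]). $\ \iota^\omega_{\rm geo}=\iota^\omega+\dim\ker(A-\omega I)$.

*Proof.* Identity (5) also holds for complex solutions, with the Hermitian product. It shows that the crossing forms of $\lambda\mapsto\Phi_{s,\lambda}(T)$ equal $\int_0^T|u|^2dt$, and so are positive definite. By (10), for $s\in[s_{j-1},s_j]$ this path has index $N^\omega(s,a_j)$ on $[0,a_j]$.

Apply homotopy invariance to $\Phi_{s,\lambda}(T)$ on the rectangle $[s_{j-1},s_j]\times[0,a_j]$. The side $\lambda=a_j$ has no crossings, so the side $\lambda=0$ has index $N^\omega(s_{j-1},a_j)-N^\omega(s_j,a_j)$. Summing over $j$ gives
$$
\operatorname{Mas}(\Phi_{s,0}(T);\,0\le s\le S)=-\iota^\omega .
$$

Now deform the path $t\mapsto\Phi_{0,0}(t)$, first by increasing $s$ to $S$ and then by scaling $R$ to zero. Its initial point stays fixed. Its final point traces a path of index $-\iota^\omega$, followed by a path without crossings. Hence
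$$
\iota^\omega_{\rm geo}-\iota^\omega=\operatorname{Mas}(F),\qquad F(t)=\omega\operatorname{diag}(e^{kt}A,e^{-kt}A),
$$
where $k=\sqrt S$ and $F$ is written in the coordinates $(x,y)$ of Step 3.

The involution $K(u,p)=(p/k,ku)$ changes the sign of $\Omega$. It acts by $(x,y)\mapsto(x,-y)$, so $KFK=F$. Take a regular path $X$ homotopic to $F$ with fixed endpoints. Then $KXK$ is another such path, and $K$ identifies its crossing forms with the negatives of those of $X$. Adding (10) for $X$ and $KXK$ cancels the interior terms and leaves
$$
2\operatorname{Mas}(F)=\dim\ker(I-F(0))-\dim\ker(I-F(T))=2\dim\ker(I-\omega A).
$$
Since $A$ is real, complex conjugation maps $\ker(I-\omega A)$ onto $\ker(A-\omega I)$. $\qquad\blacksquare$
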